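\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.1in]{geometry}
\usepackage[hidelinks]{hyperref}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\lr}[1]{\left(#1\right)}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\renewcommand{\epsilon}{\varepsilon}
\DeclareMathOperator{\Ai}{Ai}

\newtheorem{theo}{{\sc Theorem}}[section]
\newtheorem{prop}[theo]{{\sc Proposition}}
\newtheorem{defn}[theo]{{\sc Definition}}
\newtheorem{lemma}[theo]{{\sc Lemma}}

\title[A short proof of interface Airy asymptotics]
{A short proof of the interface Airy asymptotics of eigenspace Wigner distributions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Hanin and Zelditch showed that the Wigner distribution of an eigenspace projection of the isotropic harmonic oscillator has an Airy profile at scale $\hbar^{2/3}$ across the energy surface. We give an elementary proof. The Wigner distribution and the Airy function are written as integrals over the same straight ray, and the integrands are compared pointwise. One exponential bound treats both sides of the surface, out to distance $\hbar^{1/3}$. No cut-offs, stationary phase, cubic normal forms or Laguerre asymptotics are used. The remainders obtained have the best possible order, and they correct those of the original preprint.
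\end{abstract}

\maketitle

\section{Introduction}

This article revisits the main theorem of Hanin and Zelditch \cite{HZ19}, which describes the transition of a Wigner distribution from the allowed to the forbidden region of phase space. The setting is the isotropic harmonic oscillator and its classical Hamiltonian,
\[
\widehat H_\hbar=-\frac{\hbar^2}{2}\Delta+\frac{|x|^2}{2}\quad\text{on } L^2(\R^d),
\qquad H(x,\xi)=\frac{|x|^2+|\xi|^2}{2}.
\]
We write $E_N(\hbar)=\hbar(N+d/2)$, $N\ge 0$, for the eigenvalues of $\widehat H_\hbar$, and $\Pi_{\hbar,E_N(\hbar)}$ for the kernels of the orthogonal projections onto the eigenspaces.

\begin{defn}
The $N$th eigenspace Wigner distribution is the function
\begin{equation}\label{E:W}
W_{\hbar,E_N(\hbar)}(x,\xi)=\int_{\R^d}\Pi_{\hbar,E_N(\hbar)}\lr{x+\frac v2,\,x-\frac v2}e^{-iv\cdot\xi/\hbar}\,\frac{dv}{(2\pi\hbar)^d}.
\end{equation}
\end{defn}

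Throughout, $E>0$ is fixed and $\hbar=E/(N+d/2)$, so that $E_N(\hbar)=E$. As $N\to\infty$, the function \eqref{E:W} oscillates inside the energy surface $\Sigma_E=\{H=E\}$ and is exponentially small outside it. By \cite[Theorem 1.4]{HZ19}, the two regimes are joined by the Airy function $\Ai$. We prove:
\begin{enumerate}
\item Theorem \ref{T:main}, which is that result with corrected and sharp remainders. Its proof, in Sections \ref{S:formula} and \ref{S:main}, is the point of the article.
\smallskip
\item Proposition \ref{P:sharp}, a supplement showing that the corrections are necessary and that the remainders cannot be improved.
\end{enumerate}

\subsection{Statement of results}
Define a small parameter $\delta$ and scaled energies $u,y$ by
\[
\delta=\lr{\frac{\hbar}{2E}}^{1/3}=(2N+d)^{-1/3},\qquad H(x,\xi)=E+u\delta^2,\qquad y=\frac uE,
\]
and define the profile $F$ by
\begin{equation}\label{E:F}
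W_{\hbar,E_N(\hbar)}(x,\xi)=\frac{2}{(2\pi\hbar)^d}\lr{\frac{\hbar}{2E}}^{1/3}F.
\end{equation}
We start from an exact formula, which shows in particular that $F$ depends on $(x,\xi)$ only through $y$.

\begin{prop}\label{P:formula}
Suppose $H(x,\xi)>0$. Let $\Gamma\subset\C$ be any ray of direction $\omega=e^{i\pi/3}$ that starts in the real interval $(-1/\delta,1/\delta)$. Then
\begin{equation}\label{E:formula}
F=\frac1\pi\Im\int_\Gamma\frac{(1+\delta w)^{N+d-1}}{(1-\delta w)^{N+1}}\,e^{-(\delta^{-2}+y)w}\,dw.
\end{equation}
\end{prop}

\subsection{Interface asymptotics}
The main result is the following.

\begin{theo}\label{T:main}
Fix $E>0$ and $d\ge1$, and put
\[
\rho=(1+|u|)^{3/2}|u|\hbar^{2/3}+\hbar^{4/3},\qquad \theta=\tfrac15\delta^2|y|^{5/2}.
\]
As $\hbar\to0$, uniformly for $|u|\le\hbar^{-1/3}$, the profile in \eqref{E:F} satisfies
\begin{equation}\label{E:abs}
F=\Ai(u/E)+O\lr{(1+|u|)^{-1/4}\min\{1,\rho\}}.
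\end{equation}
If moreover $u\ge0$, then
\begin{equation}\label{E:rel}
F=\Ai(u/E)\,e^{\theta}\lr{1+O\lr{(1+u)^{-3/4}\rho}}.
\end{equation}
In particular, $F=\Ai(u/E)(1+O(\rho))$ when $0\le u=O(\hbar^{-4/15})$.
\end{theo}

\subsection{Size of the remainders}
The next proposition identifies the leading part of $F-\Ai(y)$. Set
\begin{equation}\label{E:A1}
A_1(y)=\lr{\frac15-\frac d2}y\Ai(y)-\frac15y^2\Ai'(y).
\end{equation}

\begin{prop}\label{P:sharp}
Let $\hbar\to0$ with $|u|\le\hbar^{-1/3}$.
\begin{enumerate}
\item[(i)] If $y$ is bounded, then $F-\Ai(y)=\delta^2A_1(y)+O(\delta^4)$.
\item[(ii)] If $y=o(\delta^2)$, then $F-\Ai(y)\sim\big(\frac{d(d-2)}4+\frac6{35}\big)\Ai'(0)\,\delta^4$. The coefficient is nonzero for every $d$.
\item[(iii)] If $y\to+\infty$, then $F-\Ai(y)\sim(e^\theta-1)\Ai(y)$.
\item[(iv)] If $y\to-\infty$, then, with $\varphi=\frac23|y|^{3/2}-\frac\pi4$,
\[
F-\Ai(y)=\pi^{-1/2}|y|^{-1/4}\big(\cos(\varphi+\theta)-\cos\varphi+o(\min\{1,\theta\})\big).
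\]
\end{enumerate}
\end{prop}

In the January 2019 version of \cite{HZ19}, the theorem is stated for $|u|<\hbar^{(\epsilon-1)/3}$, with $\epsilon>0$ fixed, in the form
\begin{align}
F&=\Ai(u/E)+O(\hbar^{1-\epsilon}|u|^3),\label{E:HZ1}\\
F&=\Ai(u/E)\lr{1+O\big((1+u)^{3/2}u\hbar^{2/3}\big)}\qquad(u>0).\label{E:HZ2}
\end{align}
These remainders are not valid on the whole of that range, which is why Theorem \ref{T:main} reads differently.

Estimate \eqref{E:HZ1} fails at $u=0$ by (ii). If $\epsilon<1/3$, it also fails at each fixed $u$ with $A_1(u/E)\ne0$, by (i). It follows from \eqref{E:abs} when, for instance, $|u|\ge\max\{1,\hbar^{4(3\epsilon-1)/9}\}$. Indeed, for $|u|\ge1$ the remainder in \eqref{E:abs} is $O(|u|^{9/4}\hbar^{2/3})$.

Estimate \eqref{E:HZ2} follows from Theorem \ref{T:main} when $c\hbar^{2/3}\le u\le c^{-1}\hbar^{-4/15}$, for any fixed $c>0$. This is its exact range of validity: it fails when $u\hbar^{-2/3}\to0$ by (ii), and when $u\hbar^{4/15}\to\infty$ by (iii).

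\subsection{Outline of proofs}
Proposition \ref{P:formula} is Cauchy's formula applied to the Mehler kernel. The integrand in \eqref{E:formula} is the Airy integrand $e^{w^3/3-yw}$ times a factor $e^{R(w)}$, where $R'$ is an explicit rational function with a prefactor $\delta^2$. We let $\Gamma$ pass through the saddle point $\sqrt y$ of the Airy integrand. Both integrands then decay exponentially away from that point (Lemma \ref{L:decay}), and the theorem follows on replacing $R(w)$ by the constant $R(\sqrt y)$. The factor $|u|$ in $\rho$ requires one more Taylor term when $u$ is small.

\subsection{Prior and related results}
The Airy behavior of Wigner functions at an energy curve goes back to Berry \cite{Ber}. Two arguments for the oscillator in dimension $d$ are given in \cite{HZ19}. The first identifies \eqref{E:W} with a Laguerre function and quotes the uniform expansion of Frenzen and Wong \cite{FW}, which rests on the cubic change of variables of Chester, Friedman and Ursell \cite{CFU}. The second integrates the Wigner distribution of the propagator over real times. It needs a lemma to remove the singularities of that distribution, a shrinking cut-off and repeated integration by parts, and it does not give a relative error outside $\Sigma_E$. The later extension to other potentials \cite{HZ22} again uses \cite{CFU}. Uniform Laguerre expansions can also be derived from the turning point theory of differential equations; see Erd\'elyi \cite{Er} and, for recent accounts, \cite{Bo,Du}. The estimates above can be extracted from such expansions, so our contribution is the proof.

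Its ingredients are classical. Formula \eqref{E:formula} is a rescaling of the Laguerre integral used in \cite{FW}, and the Gaussian computation leading to it is that of \cite{T,HZ19}. For bounded $y$, the Airy limit is the Plancherel--Rotach type formula \cite[Theorem 8.22.8]{Sz}, and the correction \eqref{E:A1} goes back to Tricomi \cite{Tr}. The closest argument is the usual saddle point treatment of that case, as carried out for the Laguerre ensemble by Garoni, Forrester and Frankel \cite{GFF}. It uses segments at angles $\pm\pi/3$ issuing from the double saddle. A direct comparison with a cubic phase is also used by Finster and Smoller \cite{FS} for parabolic cylinder functions. Here the ray moves with $y$ and is not truncated, so that a single majorant covers the oscillatory, transitional and decaying regimes.

\section{Background}

The one fact we need about the oscillator is Mehler's formula \cite[Lemma 1.1.1]{T}. For complex $|r|<1$ put $z=\frac{1-r}{1+r}$, so that $\Re z>0$. Multiplying the one-dimensional formula over the $d$ coordinates and rescaling gives, for each fixed $\hbar>0$,
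\begin{equation}\label{E:Mehler}
\sum_{n\ge0}r^n\,\Pi_{\hbar,E_n(\hbar)}\lr{x+\frac v2,\,x-\frac v2}
=\big(\pi\hbar(1-r^2)\big)^{-d/2}\exp\lr{-\frac{z|x|^2}{\hbar}-\frac{|v|^2}{4\hbar z}}.
\end{equation}
We also use Taylor's inequality for the exponential,
\begin{equation}\label{E:exp}
\Big|e^\zeta-\sum_{j=0}^{k-1}\frac{\zeta^j}{j!}\Big|\le|\zeta|^k\max\{1,|e^\zeta|\}\qquad(\zeta\in\C,\ k\ge1),
\end{equation}
and the standard properties of $\Ai$ listed in the Appendix. The letter $C$ denotes constants depending only on $d$ and $E$.

\section{The integral over a ray: Proof of Proposition \ref{P:formula}}\label{S:formula}

Extract the coefficient of $r^N$ from \eqref{E:Mehler} by Cauchy's formula on $|r|=1/2$, and insert it in \eqref{E:W}. On this circle $\Re(1/z)\ge1/3$, so we may integrate in $v$ first. The Gaussian integral is $(4\pi\hbar z)^{d/2}e^{-z|\xi|^2/\hbar}$, and $4z/(1-r^2)=(1+z)^2$. Using $r=\frac{1-z}{1+z}$ and $dr/r=-2\,dz/(1-z^2)$, we get
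\begin{align*}
(2\pi\hbar)^d\,W_{\hbar,E_N(\hbar)}(x,\xi)
&=\oint_{|r|=1/2}(1+z)^de^{-2Hz/\hbar}\,\frac{dr}{2\pi i\,r^{N+1}}\\
&=2\oint\frac{(1+z)^{N+d-1}}{(1-z)^{N+1}}\,e^{-2Hz/\hbar}\,\frac{dz}{2\pi i},
\end{align*}
where the last contour runs clockwise around the only pole, $z=1$. Since $H>0$, it can be opened into the wedge that comes in along $\delta\overline\Gamma$ and goes out along $\delta\Gamma$. The integrand is real on $\R$, so the two rays together give $2i\Im\int_{\delta\Gamma}$. Now put $z=\delta w$ and note that $2H\delta/\hbar=\delta^{-2}+y$. \qed

\section{Comparison with the Airy integral: Proof of Theorem \ref{T:main}}\label{S:main}

\subsection{The ray and the two phases}
Assume that $\delta$ is sufficiently small. Let $a=\sqrt y$ if $y\ge0$ and $a=i\sqrt{|y|}$ if $y<0$, and put $m=(1+|y|)^{1/4}$. Then
\begin{equation}\label{E:range}
|a|\le m^2,\qquad m\le1+|a|^{1/2},\qquad m^4\le C/\delta,
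\end{equation}
the last because $|u|\le\hbar^{-1/3}$. We choose for $\Gamma$ the ray through $a$ that starts on the real axis:
\[
w=a+t\omega,\quad t\ge t_0,\qquad
t_0=\begin{cases}0,&y\ge0,\\ -2|a|/\sqrt3,&y<0.\end{cases}
\]
By Proposition \ref{P:formula} and \eqref{E:Airy-int},
\[
F=\frac1\pi\Im\int_\Gamma e^{S(w)}dw,\qquad \Ai(y)=\Im I,\qquad I:=\frac1\pi\int_\Gamma e^{P(w)}dw,
\]
where $P(w)=w^3/3-yw$ and
\[
S(w)=(N+d-1)\log(1+\delta w)-(N+1)\log(1-\delta w)-(\delta^{-2}+y)w.
\]
We use principal logarithms and work in the strip $\operatorname{dist}(w,\R\omega)<1/(4\delta)$. It contains $0$ and $\Gamma$, and on it $|1\pm\delta w|\ge1/2$.

Let $R=S-P$. Then $R(0)=0$ and, since $2N+d=\delta^{-3}$,
\begin{equation}\label{E:deriv}
S'(w)=\frac{w^2+(2-d)\delta^2w}{1-\delta^2w^2}-y,\qquad
R'(w)=\delta^2\,\frac{w^4+(2-d)w}{1-\delta^2w^2}.
\end{equation}
Thus $|R'(w)|\le C\delta^2(1+|w|)^4$, and integration from $a$ gives
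\begin{equation}\label{E:osc}
|R(w)-R(a)|\le C\delta^2\lr{m^8|t|+|t|^5}\qquad\text{on }\Gamma.
\end{equation}
With $p(w)=w^5/5+(1-d/2)w^2$ we have $R'=\delta^2p'+\delta^2w^2R'$. Integration from $0$, together with \eqref{E:range}, gives
\begin{equation}\label{E:R}
R(w)=\delta^2p(w)+O\big(\delta^4(1+|w|)^7\big),\qquad R(a)=\tfrac15\delta^2a^5+O(\delta^2m^6).
\end{equation}

\subsection{Decay along the ray}

\begin{lemma}\label{L:decay}
On $\Gamma$ we have $\ |e^{P(w)-P(a)}|+|e^{S(w)-S(a)}|\le Ce^{-m|t|}$.
\end{lemma}

\begin{proof}
Since $a^2=y$ and $\omega^3=-1$, we have $P(w)-P(a)=a\omega^2t^2-t^3/3$. The real part of $a\omega^2$ is $-|a|/2$ if $y\ge0$ and $-\sqrt3|a|/2$ if $y<0$. Negative $t$ occur only in the second case, and then $|t|\le2|a|/\sqrt3$. In all cases, therefore,
\[
\Re\big(P(w)-P(a)\big)\le-\tfrac15\lr{|a|t^2+|t|^3}.
\]
As $m\le1+|a|^{1/2}$, the right side is at most $C-m|t|$, and this remains true, with a larger $C$, after adding any fixed multiple of $|t|+t^2$. For $|t|\le\delta^{-2/3}$, \eqref{E:osc} and \eqref{E:range} bound $|R(w)-R(a)|$ by such a multiple. This proves the estimate for $P$ on all of $\Gamma$, and for $S$ when $t_0\le t\le\delta^{-2/3}$.

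It remains to check that $\frac d{dt}\Re S=\Re(\omega S')\le-m$ for $t\ge\delta^{-2/3}$. We have $|y|\le C/\delta$ and, by partial fractions, $|\delta w/(1-\delta^2w^2)|\le2$. So \eqref{E:deriv} gives
\[
\omega S'(w)=-\frac1{(t+a\bar\omega)^{-2}+\delta^2\bar\omega}+O(\delta^{-1}).
\]
Here $|a|/t\le C\delta^{1/6}$. Hence both terms of the denominator lie in the sector $|\arg\zeta|\le\pi/3$ and have modulus at most $2\delta^{4/3}$. The sector is closed under sums and reciprocals, and $\Re\zeta\ge|\zeta|/2$ in it. Therefore $\Re(\omega S')\le-\frac18\delta^{-4/3}+C\delta^{-1}\le-m$.
\end{proof}

\subsection{Completion of the proof}\label{S:end}
Apply \eqref{E:exp} with $k=1$ and $\zeta=R(w)-R(a)$. By \eqref{E:osc} and Lemma \ref{L:decay},
\[
\big|e^{S(w)}-e^{R(a)}e^{P(w)}\big|\le C\delta^2\lr{m^8|t|+|t|^5}e^{-m|t|}\,|e^{S(a)}|.
\]
Integrating over $\Gamma$, we obtain the basic estimate
\begin{equation}\label{E:key}
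F=\Im\big(e^{R(a)}I\big)+O\big(\delta^2m^6|e^{S(a)}|\big).
\end{equation}

If $y\ge0$, then $R(a)=\theta+O(\delta^2m^6)$ is real, and $e^{P(a)}=e^{-\frac23y^{3/2}}\le Cm\Ai(y)$ by \eqref{E:Airy-pos}. Since $\delta^2m^6\to0$, \eqref{E:key} becomes
\begin{equation}\label{E:rel2}
F=\Ai(y)\,e^\theta\big(1+O(\delta^2m^7)\big).
\end{equation}

For either sign of $y$ we have $\Re a^3\ge0$. So the real parts of $P(a)=-\frac23a^3$ and $S(a)=-(\frac23-\frac15\delta^2y)a^3+o(1)$ are bounded above. Lemma \ref{L:decay} now gives $|F|+|I|\le C/m$ and, with \eqref{E:exp} and \eqref{E:R},
\[
\big|(e^{R(a)}-1)I\big|\le\frac Cm\,|R(a)|\max\big\{|e^{P(a)}|,|e^{S(a)}|\big\}\le C\delta^2m^9.
\]
Combining these bounds with \eqref{E:key}, we find
\begin{equation}\label{E:abs2}
F=\Ai(y)+O\big(m^{-1}\min\{1,\delta^2m^{10}\}\big).
\end{equation}
When $|y|\ge1$, the quantities $\rho$ and $\delta^2m^{10}$ are comparable, so \eqref{E:abs2} and \eqref{E:rel2} are \eqref{E:abs} and \eqref{E:rel}.

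Finally, let $y$ range over a bounded set. Then \eqref{E:exp} with $k=2$ and $\zeta=R(w)$, together with \eqref{E:R} and Lemma \ref{L:decay}, gives
\[
e^{S}=(1+\delta^2p)\,e^{P}+O\big(\delta^4(1+|t|)^{10}e^{-|t|}\big)\qquad\text{on }\Gamma.
\]
By \eqref{E:Airy-int}, the term $pe^P$ contributes $-\frac15\Ai^{(5)}(y)+(1-\frac d2)\Ai''(y)$. This equals $A_1(y)$, because $\Ai''=y\Ai$ and hence $\Ai^{(5)}=4y\Ai+y^2\Ai'$. Thus
\begin{equation}\label{E:bounded}
F=\Ai(y)+\delta^2A_1(y)+O(\delta^4)=\Ai(y)+O(\delta^2|y|+\delta^4).
\end{equation}
This is \eqref{E:abs} for $|y|\le1$. It also gives \eqref{E:rel} for $0\le y\le1$, where $\Ai$ has a positive lower bound and $e^\theta=1+O(\rho)$. The last relation holds whenever $u=O(\hbar^{-4/15})$, which proves the final assertion of the theorem. \qed

\section{Sharpness of the remainders: Proof of Proposition \ref{P:sharp}}

Part (i) is \eqref{E:bounded}. For (ii), put $b=1-d/2$ and $q(w)=w^7/7+bw^4/2$. Iterating $R'=\delta^2p'+\delta^2w^2R'$ gives $R=\delta^2p+\delta^4q+O(\delta^6(1+|w|)^9)$. The proof of \eqref{E:bounded}, now with $k=3$, yields $F=\Ai+\delta^2A_1+\delta^4A_2+O(\delta^6)$ for bounded $y$, where
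\[
A_2(y)=\frac1\pi\Im\int_\Gamma\Big(q+\frac{p^2}2\Big)e^Pdw,\qquad
q+\frac{p^2}2=\frac{w^{10}}{50}+\Big(\frac17+\frac b5\Big)w^7+\frac{b+b^2}2w^4.
\]
The Airy equation gives $\Ai^{(k+3)}(0)=(k+1)\Ai^{(k)}(0)$. The derivatives of orders $4,7,10$ at $0$ are therefore $2,10,80$ times $\Ai'(0)$, and by \eqref{E:Airy-int}
\[
\frac{A_2(0)}{\Ai'(0)}=\frac85-\frac{10}7-2b+b+b^2=\frac{d(d-2)}4+\frac6{35}.
\]
This is negative for $d=1$ and positive for $d\ge2$. Since $A_1(y)=O(|y|)$ and $A_2$ is continuous, (ii) follows.

Now let $|y|\to\infty$. Then $\delta^2m^7=o(\min\{1,\theta\})$ by \eqref{E:range}, so (iii) follows from \eqref{E:rel2}. For $y\le-1$, write $w=a+t\omega$ in \eqref{E:Airy-int} with $k=1$. Lemma \ref{L:decay} gives $-\Ai'(y)=|a|\Re I+O(m^{-2})$. Also $e^{R(a)}=e^{i\theta}+O(\delta^2m^6)$ and $|\sin\theta|\le\delta^2m^{10}$. Hence \eqref{E:key} becomes
\[
F-\Ai(y)=(\cos\theta-1)\Ai(y)-|y|^{-1/2}\Ai'(y)\sin\theta+O(\delta^2m^6),
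\]
and (iv) follows from \eqref{E:Airy-neg}. \qed

\section{Appendix}

\subsection{The Airy function}
The following facts may be found in \cite[\S\S9.2, 9.5, 9.7, 9.9]{DLMF}. The function
\[
\Ai(y)=\frac1{2\pi i}\int_{\infty e^{-i\pi/3}}^{\infty e^{i\pi/3}}e^{w^3/3-yw}\,dw
\]
satisfies $\Ai''=y\Ai$ and $\Ai'(0)\neq0$. For real $y$ and any ray $\Gamma$ of direction $e^{i\pi/3}$ starting on $\R$, differentiation under the integral and reflection in $\R$ give
\begin{equation}\label{E:Airy-int}
(-1)^k\Ai^{(k)}(y)=\frac1\pi\Im\int_\Gamma w^ke^{w^3/3-yw}\,dw.
\end{equation}
On $[0,\infty)$ the function $\Ai$ is positive, and $\Ai(y)\sim(2\sqrt\pi)^{-1}y^{-1/4}e^{-\frac23y^{3/2}}$ as $y\to+\infty$. Consequently
\begin{equation}\label{E:Airy-pos}
e^{-\frac23y^{3/2}}\le C(1+y)^{1/4}\Ai(y)\qquad(y\ge0).
\end{equation}
Only Proposition \ref{P:sharp}(iv) uses the behavior as $y\to-\infty$: with $\varphi=\frac23|y|^{3/2}-\frac\pi4$,
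\begin{equation}\label{E:Airy-neg}
\Ai(y)=\pi^{-1/2}|y|^{-1/4}\big(\cos\varphi+o(1)\big),\qquad
\Ai'(y)=\pi^{-1/2}|y|^{1/4}\big(\sin\varphi+o(1)\big).
\end{equation}

\end{document}
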